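\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{maintheo}{Theorem}
\newtheorem*{maincoro}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\ee}{\mathbf e}
\newcommand{\img}{\sqrt{-1}}
\newcommand{\Est}{\hat{\mathcal E}_{st}}
\newcommand{\gst}{\hat\varphi_{st}}
\newcommand{\sigmn}{\Sigma^{(n)}}
\newcommand{\sigmone}{\Sigma^{(1)}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Invariance of orbifold elliptic class]
{Invariance of Orbifold Elliptic Class for Multi-Fans via Fourier Coefficients}
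\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{Primary: 58J26, 14M25; Secondary: 33E05.}
\maketitle

\section{Introduction}

Borisov and Libgober extended the elliptic genus to singular varieties and to global quotients \cite{BL2}, and Dong, Liu and Ma treated general orbifolds \cite{DLM}. The singular and the orbifold theory are linked by the McKay correspondence of \cite{BL3}. It rests on change of variables formulae, which say that the elliptic class is preserved by push-forward. Waelder \cite{Wae} proved equivariant versions, and Mikosz and Weber \cite{MW} studied the theta identities that these formulae encode.

For torus orbifolds the question can be put in the language of the multi-fans of Hattori and Masuda \cite{HM1}, \cite{HM2}. Let $\Delta$ be a simplicial multi-fan, $\V$ a set of edge vectors and $\xi$ a $\Q$-divisor. Hattori \cite{Hat} attached to these data an orbifold elliptic class $\Est(\Delta,\V,\xi)$ and an orbifold elliptic genus $\gst(\Delta,\V,\xi)$. Our purpose is to give a short proof of his main result.

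\begin{maintheo}
For every birational morphism $\rho:\Delta'\to\Delta$ of simplicial multi-fans, all sets of edge vectors $\V'$ and $\V$, and every $\Q$-divisor $\xi$ on $\Delta$ for which the two classes are defined,
\[ \rho_*\Est(\Delta',\V',\rho^*\xi)=\Est(\Delta,\V,\xi). \]
\end{maintheo}

\begin{maincoro}
If $\rho$ also preserves the weights of the maximal cones, then
\[ \gst(\Delta',\V',\rho^*\xi)=\gst(\Delta,\V,\xi). \]
\end{maincoro}

The multi-fans need not be complete, the edge vectors need not be primitive, and no positivity is required of $\xi$.

Both statements come down to one fact. Each maximal cone $C(I)$ contributes a finite sum $F_I$ of products of theta quotients, and $F_I$ is additive when the cone is subdivided. Hattori derives this from a rigidity and vanishing theorem and a character formula, by an induction on dimension which involves auxiliary complete multi-fans and a passage to the limit. Earlier, Borisov and Libgober \cite[Lemma 8.1]{BL3} had obtained it by an analysis of poles, in the case where the cone is generated by a basis of the lattice and all the pieces are generated by bases of one sublattice.

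Here we multiply $F_I$ by an exponential which makes it periodic on a real torus of dimension $2n$, and compute its Fourier coefficients. Up to a universal constant they are values of the rational function
\[ R_I(y)=\int_{C(I)}e^{-\pair yx}\,dx . \]
This function is visibly additive, and so $F_I$ is additive too. The computation takes one residue in one variable and one linear change of coordinates. There is no induction and no cancellation of poles. Cones of lower dimension, modular transformations and rigidity do not enter. Apart from definitions, nothing is taken from the papers above.

The ingredients have a long history. Lemma \ref{lemm:kronecker} is a form of Kronecker's double series \cite[Chapter VIII]{Wei}, and the additivity of $R_I$ is standard \cite{Bar}. The idea of obtaining identities for periodic functions from partial fractions is Eisenstein's, and Sczech \cite{Scz} developed it in several variables. Charollois, Zhang and Bergeron--Charollois--Garc\'{\i}a have constructed elliptic cocycles for $GL_n$ whose cocycle relations are close relatives of Theorem \ref{theo:local}; see \cite{BCG} and the references there. Expansion along one half of our torus underlies the character formulae of \cite{BL1}, \cite{HM2} and \cite{Hat}. What we add is the observation that expansion along the whole torus reduces Hattori's theorem to the additivity of an integral.

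Sections 2 and 3 set up the definitions and express the class through the functions $F_I$. Section 4 computes the Fourier coefficients and proves additivity. The Theorem and the Corollary are deduced in Section 5. Section 6, which is not needed for them, recovers two further results of \cite{Hat} in the same way.

\section{Preliminaries}

We use the conventions of \cite{Hat}. Let $L$ be a lattice of rank $n\geq1$ with dual $L^*$, and put $T=L_\R/L$. Lebesgue measure on $L_\R$ is normalized so that $T$ has volume $1$. We write $\ee(z)=e^{2\pi\img z}$.

A \emph{simplicial multi-fan} $\Delta=(\Sigma,C,w^\pm)$ in $L$ has three constituents. The first is a finite simplicial complex $\Sigma$. We denote by $\Sigma^{(k)}$ the set of its simplices with $k$ vertices, and every simplex is required to lie in a member of $\sigmn$. The second assigns to $J\in\Sigma$ a rational simplicial cone $C(J)\subset L_\R$ of dimension $|J|$, whose faces are the $C(K)$ with $K\subset J$. Different cones may overlap. The third is a pair of weights $w^\pm:\sigmn\to\Z_{\geq0}$, and we put $w=w^+-w^-$.

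A set of \emph{edge vectors} $\V=\{v_i\}_{i\in\sigmone}$ is a choice of non-zero vectors $v_i\in L\cap C(i)$. For $I\in\sigmn$ let $\{u_i^I\}_{i\in I}$ be the basis of $L^*_\Q$ dual to $\{v_i\}_{i\in I}$, and put
\[ L_{I,\V}=\sum_{i\in I}\Z v_i,\qquad H_I=L/L_{I,\V},\qquad u_I=\prod_{i\in I}u_i^I . \]

Let $H_T^*(\Delta,\V)$ be the Stanley--Reisner ring of $\Sigma$, with generators $x_i$ for $i\in\sigmone$, and let $H_T^{**}(\Delta,\V)$ be its completion by degree. The restriction $\iota_I^*$ is the ring homomorphism which sends $x_i$ to the linear function $u_i^I$ on $L_\C$ if $i\in I$, and to $0$ otherwise. The monomials supported on simplices form a basis of the ring, so a class is determined by its restrictions to all $I\in\sigmn$.

A \emph{$\Q$-divisor} is an element $\xi=\sum_id_ix_i$ with $d_i\in\Q$. Its restriction $u^I(\xi)=\iota_I^*\xi$ is the linear function with $\pair{u^I(\xi)}{v_i}=d_i$ for $i\in I$.

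A \emph{birational morphism} $\rho:\Delta'\to\Delta$ subdivides each cone of $\Delta$ into cones of $\Delta'$, compatibly with faces. The simplex $\rho(J')\in\Sigma$ indexes the smallest face containing $C'(J')$ in the cone being subdivided \cite[Section 6, conditions a) and b)]{Hat}. We use only the following two properties.
\begin{enumerate}
\item[(i)] If $i'\in I'\in\Sigma'^{(n)}$, then $\rho(I')\in\sigmn$, $\rho(i')\subset\rho(I')$ and $C'(i')\subset C(\rho(i'))$.
\item[(ii)] For $I\in\sigmn$, the $n$-dimensional cones $C'(I')$ with $\rho(I')=I$ have disjoint interiors and their union is $C(I)$.
\end{enumerate}
We say that $\rho$ \emph{preserves weights} if $w'^\pm(I')=w^\pm(\rho(I'))$ for all $I'\in\Sigma'^{(n)}$. Sums over $\rho(I')=I$ are always taken over $I'\in\Sigma'^{(n)}$.

Let $\V'=\{v'_{i'}\}$ be any set of edge vectors for $\Delta'$, and write $v'_{i'}=\sum_{i\in\rho(i')}a_{i'i}v_i$. The \emph{pull-back} of $\xi$ is $\rho^*\xi=\sum_{i'}d'_{i'}x_{i'}$, where $d'_{i'}=\sum_{i\in\rho(i')}a_{i'i}d_i$. If $i'\in I'$ and $\rho(I')=I$, then (i) gives $d'_{i'}=\pair{u^I(\xi)}{v'_{i'}}$. Therefore
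\begin{equation}\label{eq:pullback}
 u^{I'}(\rho^*\xi)=u^I(\xi)\qquad\text{whenever $\rho(I')=I$.}
\end{equation}

\begin{defi}
The \emph{push-forward} $\rho_*\alpha'$ of a class $\alpha'$ on $\Delta'$ is the class $\alpha$ on $\Delta$ such that
\begin{equation}\label{eq:push}
 \frac{\iota_I^*\alpha}{|H_I|\,u_I}
 =\sum_{\rho(I')=I}\frac{\iota_{I'}^*\alpha'}{|H_{I'}|\,u_{I'}}
 \qquad\text{for all $I\in\sigmn$.}
\end{equation}
It is applied to power series term by term.
\end{defi}

\begin{note}
At most one $\alpha$ satisfies \eqref{eq:push}. That one exists for every $\alpha'$ is shown in \cite[Section 8]{Hat}, but we shall not use this. We verify \eqref{eq:push} directly for the two elliptic classes, which establishes both the existence of the push-forward in question and its value.
\end{note}

\section{The elliptic class and its local terms}

Let $\operatorname{Im}\tau>0$, $q=\ee(\tau)$ and $\Lambda=\Z+\Z\tau$. Put
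\[ P(t)=(1-t)\prod_{k\geq1}(1-tq^k)(1-t^{-1}q^k),\qquad
 \phi(z,s)=\frac{P(\ee(z+s))}{P(\ee(z))\,P(\ee(s))}\prod_{k\geq1}(1-q^k)^2 . \]
This is the function $\phi_{st}(z,\tau,s)$ of \cite{Hat}. For $s\notin\Lambda$ it is meromorphic in $z$, with simple poles on $\Lambda$ and no others. Since $P(qt)=-t^{-1}P(t)$ and $P(t)\sim(1-t)\prod_k(1-q^k)^2$ as $t\to1$, we have
\begin{equation}\label{eq:phi}
 \phi(z+1,s)=\phi(z,s),\quad
 \phi(z+\tau,s)=\ee(-s)\phi(z,s),\quad
 \operatorname*{Res}_{z=0}\phi(z,s)=\frac{-1}{2\pi\img}.
\end{equation}

For $I\in\sigmn$ let $G_I$ be the set of $g=(g_i)\in[0,1)^{\sigmone}$ such that $g_i=0$ for $i\notin I$ and $\sum_ig_iv_i\in L$. The vectors $\sum_ig_iv_i$ with $g\in G_I$ form a system of representatives of $H_I$. Put $DG_\Delta=\bigcup_IG_I\times G_I$.

\begin{defi}
Let $\xi=\sum_id_ix_i$, and let $\sigma\in\C$ satisfy $d_i\sigma\notin\Z$ for all $i$. The \emph{orbifold elliptic class} is
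\begin{equation}\label{eq:class}
 \Est(\Delta,\V,\xi)=\sum_{(g,h)\in DG_\Delta}\ \prod_{i\in\sigmone}
 x_i\,\ee(d_i\sigma g_i)\,
 \phi\Bigl(-\frac{x_i}{2\pi\img}+\tau g_i-h_i,\ d_i\sigma\Bigr).
\end{equation}
\end{defi}

The condition on $\sigma$ is exactly what is needed for the formula to make sense, because $1-\ee(d_i\sigma)$ occurs in the denominator.

The formula is read as a power series in the following way. Let $r$ be a common denominator of all the $g_i$ and put $p=\ee(\tau/r)$. In the $i$-th factor the variable $t=\ee(z)$ equals $e^{-x_i}p^{rg_i}\ee(-h_i)$. As $0\leq g_i<1$, the quantities $t$, $tq^k$ and $t^{-1}q^k$ $(k\geq1)$ are holomorphic in $(x_i,p)$. The only denominator that can vanish at $(0,0)$ is $1-t$. It does so only if $g_i=h_i=0$, and then it is $1-e^{-x_i}$ and is cancelled by $x_i$. Thus each factor is holomorphic in $(x_i,p)$ near the origin, and
\begin{equation}\label{eq:zero}
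 \text{at $x_i=0$ the $i$-th factor equals $1$ if $g_i=h_i=0$, and $0$ otherwise.}
\end{equation}
Replacing the factors by their Taylor series gives an element of $(H_T^{**}(\Delta,\V)\otimes\C)[[p]]$. Only integral powers of $q=p^r$ survive \cite[Section 3]{Hat}, but we do not need this.

For $I\in\sigmn$, and $s\in L^*_\C$ with $\pair s{v_i}\notin\Lambda$ for all $i\in I$, define a meromorphic function of $z\in L_\C$ by
\begin{equation}\label{eq:F}
 F_I(z,s)=\frac1{|H_I|}\sum_{h_1,h_2\in H_I}\ee(\pair s{h_1})
 \prod_{i\in I}\phi\bigl(\pair{u_i^I}{z+\tau h_1-h_2},\,\pair s{v_i}\bigr).
\end{equation}
Here $h_1$ and $h_2$ stand for representatives in $L$. By \eqref{eq:phi} their choice does not matter.

\begin{defi}
The \emph{orbifold elliptic genus} is the function
\begin{equation}\label{eq:genus}
 \gst(\Delta,\V,\xi)(z)=\sum_{I\in\sigmn}w(I)\,F_I(-z,\sigma u^I(\xi)).
\end{equation}
\end{defi}

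\begin{lemm}\label{lemm:restrict}
The restriction $\iota_I^*\Est(\Delta,\V,\xi)$ is a convergent power series in $(z,p)\in L_\C\times\C$. Near the origin its sum is
\[ |H_I|\,u_I(z)\,F_I\Bigl(-\frac z{2\pi\img},\ \sigma u^I(\xi)\Bigr). \]
\end{lemm}

\begin{proof}
The map $\iota_I^*$ sets $x_j=0$ for $j\notin I$. By \eqref{eq:zero}, only the pairs $(g,h)\in G_I\times G_I$ remain in \eqref{eq:class}, and for these the factors with $j\notin I$ become $1$. Now substitute $x_i=\pair{u_i^I}z$ for $i\in I$, and compare with \eqref{eq:F}, taking $h_1=\sum_ig_iv_i$ and $h_2=\sum_ih_iv_i$.
\end{proof}

\section{Fourier coefficients and local invariance}

In this section $\tau$ is fixed. The symbol $I$ may index any $n$ linearly independent vectors $v_i\in L$, and $C(I)$ is the cone they generate. The definitions of $H_I$, $u_i^I$ and $F_I$ need nothing more. We introduce the rational function
\[ R_I(y)=\frac{|H_I|}{\prod_{i\in I}\pair y{v_i}},\qquad y\in L^*_\C . \]
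In the coordinates $x=\sum_ia_iv_i$ on $L_\R$ we have $dx=|H_I|\prod_ida_i$. Hence
\begin{equation}\label{eq:laplace}
 R_I(y)=\int_{C(I)}e^{-\pair yx}\,dx
 \qquad\text{if $y\in L^*_\R$ is positive on $C(I)\setminus\{0\}$.}
\end{equation}

\begin{lemm}\label{lemm:kronecker}
Let $s\in\C\setminus\Lambda$. Then $f_s(a,b)=\ee(sa)\,\phi(\tau a+b,s)$ is an integrable function on $(\R/\Z)^2$, and for $m,k\in\Z$
\[ \int_0^1\!\!\int_0^1f_s(a,b)\,\ee(-ma-kb)\,db\,da
 =\frac{-1}{2\pi\img\,(s+k\tau-m)} . \]
\end{lemm}

\begin{proof}
The function is periodic by \eqref{eq:phi}. It is integrable because $1/|z|$ is locally integrable in the plane. Put $y=s+k\tau-m$ and $\psi(z)=\ee(-kz)\phi(z,s)$. The integrand is then $\ee(ya)\psi(\tau a+b)$, and
\[ \psi(z+1)=\psi(z),\qquad \psi(z-\tau)=\ee(y)\psi(z). \]
By Cauchy's theorem, $A=\int_0^1\psi(\tau a+b)\,db$ does not depend on $a\in(0,1)$. Integrate $\psi$ around the parallelogram with vertices $(\pm1\pm\tau)/2$, in which $0$ is the only pole. The lower side gives $\ee(y)A$, the upper side gives $-A$, and the other two sides cancel. The residue in \eqref{eq:phi} therefore gives $(\ee(y)-1)A=-1$. The double integral equals
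\[ A\int_0^1\ee(ya)\,da=\frac{(\ee(y)-1)A}{2\pi\img\,y}=\frac{-1}{2\pi\img\,y}. \qedhere \]
\end{proof}

\begin{prop}\label{prop:fourier}
Suppose that $\pair s{v_i}\notin\Lambda$ for all $i\in I$. Then
\[ \tilde F_I(a,b)=\ee(\pair sa)\,F_I(\tau a+b,s),\qquad a,b\in L_\R, \]
is an integrable function on $T\times T$. For $\mu,\kappa\in L^*$ and $\chi(a,b)=\ee(-\pair\mu a-\pair\kappa b)$,
\[ \int_{T\times T}\tilde F_I\,\chi\;da\,db=(-2\pi\img)^{-n}R_I(s+\tau\kappa-\mu). \]
\end{prop}

\begin{proof}
Write $a=\sum_ia_iv_i$, $b=\sum_ib_iv_i$ and $s_i=\pair s{v_i}$. Put $T_I=L_\R/L_{I,\V}$. By Lemma \ref{lemm:kronecker}, $f(a,b)=\prod_{i\in I}f_{s_i}(a_i,b_i)$ is an integrable function on $T_I\times T_I$. Since $\pair sa=\sum_is_ia_i$, definition \eqref{eq:F} says that
\[ \tilde F_I(a,b)=\frac1{|H_I|}\sum_{h_1,h_2\in H_I}f(a+h_1,b-h_2). \]
The sum runs over a fibre of the covering $T_I\times T_I\to T\times T$, and $\chi$ is constant on the fibres. So $\tilde F_I$ is an integrable function on $T\times T$, and
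\begin{align*}
 \int_{T\times T}\tilde F_I\,\chi\;da\,db
 &=\frac1{|H_I|}\int_{T_I\times T_I}f\,\chi\;da\,db\\
 &=|H_I|\prod_{i\in I}\int_0^1\!\!\int_0^1f_{s_i}(a_i,b_i)\,
 \ee\bigl(-\pair\mu{v_i}a_i-\pair\kappa{v_i}b_i\bigr)\,db_i\,da_i ,
\end{align*}
because $da\,db=|H_I|^2\prod_ida_i\,db_i$. By Lemma \ref{lemm:kronecker} the $i$-th factor is the reciprocal of $-2\pi\img\,\pair{s+\tau\kappa-\mu}{v_i}$.
\end{proof}

\begin{theo}\label{theo:local}
Let finitely many systems $I$ be given, and let $s\in L^*_\C$ take no value in $\Lambda$ on any of their vectors. If $\sum_Ic_IR_I=0$ with constants $c_I$, then
\[ \sum_Ic_IF_I(z,s)=0 . \]
In particular, if $C(I)$ is the union of cones $C(I')$ with disjoint interiors, then
\begin{equation}\label{eq:additive}
 F_I(z,s)=\sum_{I'}F_{I'}(z,s).
\end{equation}
\end{theo}

\begin{proof}
No point $s+\tau\kappa-\mu$ is a pole of any $R_I$. So by Proposition \ref{prop:fourier} all Fourier coefficients of the integrable function $\sum_Ic_I\tilde F_I$ are zero, and this function vanishes almost everywhere. The map $(a,b)\mapsto\tau a+b$ is a real linear isomorphism of $L_\R\times L_\R$ onto $L_\C$. Hence the meromorphic function $\sum_Ic_IF_I(z,s)$ vanishes almost everywhere, and therefore identically.

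In the situation of \eqref{eq:additive}, formula \eqref{eq:laplace} gives $R_I=\sum_{I'}R_{I'}$ on a non-empty open subset of $L^*_\R$. This is then an identity of rational functions, and the first part applies.
\end{proof}

\begin{rema}
For the subdivision of the first quadrant of $\Z^2$ by the vector $(1,1)$, the relation among the $R_I$ is
\[ \frac1{y_1y_2}=\frac1{y_1(y_1+y_2)}+\frac1{(y_1+y_2)y_2}, \]
and \eqref{eq:additive} is Fay's identity
\[ \phi(z_1,s_1)\phi(z_2,s_2)=\phi(z_1-z_2,s_1)\phi(z_2,s_1+s_2)
 +\phi(z_1,s_1+s_2)\phi(z_2-z_1,s_2). \]
A change of edge vectors without any subdivision is also covered, because \eqref{eq:laplace} shows that $R_I$ depends only on the cone $C(I)$.
\end{rema}

\section{Invariance under birational morphisms}

\begin{theo}\label{theo:main}
Let $\rho:\Delta'\to\Delta$ be a birational morphism of simplicial multi-fans with edge vectors $\V'$ and $\V$. Let $\xi=\sum_id_ix_i$ be a $\Q$-divisor on $\Delta$ and $\rho^*\xi=\sum_{i'}d'_{i'}x_{i'}$. Assume that both elliptic classes are defined, that is, none of the numbers $d_i\sigma$, $d'_{i'}\sigma$ is an integer. Then
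\[ \rho_*\Est(\Delta',\V',\rho^*\xi)=\Est(\Delta,\V,\xi). \]
\end{theo}

\begin{proof}
Fix $I\in\sigmn$ and use the same denominator $r$ for both multi-fans. When $\operatorname{Im}\tau$ is large, none of the finitely many numbers $d_i\sigma$, $d'_{i'}\sigma$ lies in $\Lambda$. By property (ii) we may apply \eqref{eq:additive} with $s=\sigma u^I(\xi)$. In view of \eqref{eq:pullback} this gives
\begin{equation}\label{eq:local}
 F_I(z,\sigma u^I(\xi))=\sum_{\rho(I')=I}F_{I'}(z,\sigma u^{I'}(\rho^*\xi)).
\end{equation}
Replace $z$ by $-z/(2\pi\img)$. By Lemma \ref{lemm:restrict} the result is \eqref{eq:push} for $\alpha=\Est(\Delta,\V,\xi)$ and $\alpha'=\Est(\Delta',\V',\rho^*\xi)$, as an equality of functions for small $z$ and small $p\neq0$.

After clearing the denominators $u_I$ and $u_{I'}$, both sides are holomorphic near $(z,p)=(0,0)$, so their Taylor series agree. These denominators are homogeneous of the same degree $n$ and do not involve $p$. Hence \eqref{eq:push} holds in each degree and for each power of $p$.
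\end{proof}

\begin{coro}
If moreover $\rho$ preserves weights, then
\[ \gst(\Delta',\V',\rho^*\xi)=\gst(\Delta,\V,\xi). \]
\end{coro}

\begin{proof}
Equation \eqref{eq:local} holds for every $\tau$ at which its terms are defined. Replace $z$ by $-z$, multiply by $w(I)$, sum over $I\in\sigmn$ and use \eqref{eq:genus}.
\end{proof}

\section{$\Q$-Cartier triples and the vanishing property}

Theorem \ref{theo:local} also gives Theorems 9.1 and 4.2 of \cite{Hat}. We keep the assumption $d_i\sigma\notin\Lambda$ under which the genus is defined.

First let $\Delta$ be a multi-fan whose maximal cones $C(I)$ are $n$-dimensional, rational and strongly convex, but possibly not simplicial. A family $\xi=\{d_i\}$ of rational numbers is \emph{$\Q$-Cartier} if for each $I$ some $u(I)\in L^*_\Q$ satisfies $\pair{u(I)}{v_i}=d_i$ for all edges $i$ of $C(I)$. A \emph{triangulation} of $\Delta$ is a simplicial subdivision $\rho:\Delta'\to\Delta$ which preserves weights and has no new edges.

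\begin{theo}
If $\xi$ is $\Q$-Cartier, then $\gst(\Delta',\V,\xi)$ is the same for all triangulations $\Delta'$ of $\Delta$.
\end{theo}

\begin{proof}
The cone $C(I)$ contributes $w(I)\sum_{\rho(I')=I}F_{I'}(-z,\sigma u(I))$ to the genus. For $y$ in the interior of the dual cone of $C(I)$, formula \eqref{eq:laplace} gives
\[ \sum_{\rho(I')=I}R_{I'}(y)=\int_{C(I)}e^{-\pair yx}\,dx . \]
The right-hand side does not involve the triangulation. Now apply Theorem \ref{theo:local} to the difference of two triangulations.
\end{proof}

Next let $\Delta$ be simplicial, and write $1_{C(I)}$ for the indicator function of $C(I)$. One calls $\Delta$ \emph{pre-complete} if $\sum_Iw(I)1_{C(I)}$ is constant almost everywhere. Complete multi-fans are pre-complete by definition.

\begin{theo}
If $\Delta$ is pre-complete and $\xi=\sum_i\pair u{v_i}x_i$ for some $u\in L^*_\Q$, then $\gst(\Delta,\V,\xi)=0$.
\end{theo}

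\begin{proof}
Here $u^I(\xi)=u$ for all $I$. By Theorem \ref{theo:local} it is enough to show that $\sum_Iw(I)R_I=0$. Let $\partial_i$ be differentiation along $v_i$. As distributions, $\bigl(\prod_{i\in I}\partial_i\bigr)1_{C(I)}=|H_I|\,\delta_0$. Applying $\prod_{i\in\sigmone}\partial_i$ to the constant $\sum_Iw(I)1_{C(I)}$, we obtain
\[ \sum_{I\in\sigmn}w(I)\,|H_I|\Bigl(\prod_{i\notin I}\partial_i\Bigr)\delta_0=0 . \]
Evaluate this on the function $x\mapsto e^{-\pair yx}$ and divide by $\prod_{i\in\sigmone}\pair y{v_i}$.
\end{proof}

\end{document}
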